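\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\eps{\varepsilon}
\def\FL#1{\left\lfloor{#1}\right\rfloor}
\def\CL#1{\left\lceil{#1}\right\rceil}

\begin{document}

\title{The order of sparse graphs with large girth\\ and large chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A $d$-degenerate graph can need $d+1$ colors however large its girth.  We
determine how many vertices this takes.  For $n\ge e^{d^3}$, the largest
chromatic number of a $d$-degenerate graph with at most $n$ vertices and girth
at least $\log_2\ln n+9$ is
\[
(1+o(1))\min\Big\{d,\ \frac d{\ln d}+\log_2\ln n\Big\}.
\]
Thus Kim's theorem extends from maximum degree to degeneracy with an additive
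term $\log_2\ln n$, and both terms are sharp.

It follows that the smallest non-$k$-colorable graph with girth at least $k$
and maximum average degree at most $2(k-1)$ has $\exp(2^{(1+o(1))k})$ vertices.
\end{abstract}

\baselineskip=16pt

\section{Introduction}

A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each
has at most $d$ earlier neighbors.  Its \emph{maximum average degree} is the
largest average degree of a subgraph.  Greedy coloring uses at most $d+1$
colors on a $d$-degenerate graph, and in particular on a graph with maximum
degree $d$.

Under a bound on the maximum degree, forbidding short cycles saves most of
these colors.  Kim~\cite{Kim} proved that graphs with maximum degree $d$ and
girth at least $5$ are $(1+o(1))d/\ln d$-colorable.  Johansson~\cite{Jo}
obtained $O(d/\ln d)$ for triangle-free graphs, and Molloy~\cite{Mo} improved
his constant to $1+o(1)$.  Under a bound on the degeneracy, it may save none.
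The construction of Descartes~\cite{De} shows this for triangle-free graphs
(see also~\cite{AKS}), and Kostochka and Ne\v{s}et\v{r}il~\cite{KN} showed it
for every girth.  Using augmented trees, Alon, Kostochka, Reiniger, West, and
Zhu gave the following form of the result.

\begin{theorem}[{\cite[Theorem 3.4]{AKRWZ}}]\label{thm:old}
For all $k\ge2$ and all $g$, some graph with girth at least $g$ and maximum
average degree at most $2(k-1)$ has no proper $k$-coloring.
\end{theorem}

These examples are enormous; the height of the trees in~\cite{AKRWZ} is an
Ackermann-type function of the girth.  One is led to ask how large a sparse
graph must be before large girth stops helping.  Brada\v{c}, Fox, Steiner,
Sudakov, and Zhang~\cite{BFSSZ} studied this for triangle-free graphs.  They
proved that the least order of a triangle-free $d$-degenerate graph with
chromatic number $d+1$ lies between $e^{\Omega(d)}$ and $e^{O(d^2\ln d)}$.  For
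fractional coloring the order plays no role.  Martinsson~\cite{Ma} proved that
triangle-free $d$-degenerate graphs have fractional chromatic number
$O(d/\ln d)$.  Allen, Dhawan, and Noel~\cite{ADN} obtained $(1+o(1))d/\ln d$
when there is no $4$-cycle, and they showed that this is sharp for every girth.

We answer the question for large girth.  The chromatic number can stay at the
fractional bound only up to a point, after which each squaring of the logarithm
of the order doubles the number of extra colors that can be forced.

\begin{theorem}\label{thm:main}
Let $d\to\infty$ and $n\ge e^{d^3}$.  Among $d$-degenerate graphs with at most
$n$ vertices and girth at least $\log_2\ln n+9$, the largest chromatic number is
\[
(1+o(1))\min\Big\{d,\ \frac d{\ln d}+\log_2\ln n\Big\}.
\]
\end{theorem}

Let $N(k,g,d)$ be the least order of a $d$-degenerate graph that has girth at
least $g$ and is not $k$-colorable.  We find two terms in the expansion of its
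double logarithm, and we find the order of the smallest graphs in
Theorem~\ref{thm:old}.

\begin{theorem}\label{thm:order}
Fix $\eps>0$.  Let $k\to\infty$ and $k\le g\le 2^{o(k/\ln k)}$.
\begin{itemize}
\item[(a)] If $k\le d\le(1-\eps)k\ln k$, then
$\displaystyle \log_2\ln N(k,g,d)=k-(1+o(1))\frac d{\ln d}$.
\item[(b)] The least order of a non-$k$-colorable graph with girth at least $g$
and maximum average degree at most $2(k-1)$ is $\exp(2^{(1+o(1))k})$.
\end{itemize}
\end{theorem}

Both theorems come from a coloring result and a matching construction.  The
coloring result also applies when the girth is bounded.

\begin{theorem}\label{thm:color}
For each $\eps>0$, the following holds when $d$ is sufficiently large.  Let $s$
and $t$ be nonnegative integers.  If $G$ is $d$-degenerate, has girth at least
$2t+7$, and satisfies
\[
\ln|V(G)|\le\frac d{\ln^2d}\sum_{i=0}^t\binom si,
\]
then $\chi(G)\le(1+\eps)\frac d{\ln d}+s$.
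\end{theorem}

\begin{theorem}\label{thm:build}
There is a constant $C$ such that the following graphs $H$ with girth at least
$g$ exist whenever $d$ is sufficiently large and $g\ge3$.
\begin{itemize}
\item[(a)] For each integer $s\ge0$, a $d$-degenerate graph with
$\chi(H)\ge\min\{d+1,\frac{d-3}{1+\ln d}+s\}$ and $\ln|V(H)|\le Cgd^22^s$.
\item[(b)] A graph with maximum average degree at most $2d$, with
$\chi(H)\ge d+2$ and $\ln|V(H)|\le Cg^2d^22^d$.
\item[(c)] A $d$-degenerate graph with $\chi(H)=d+1$ and
$\ln|V(H)|\le d^{\,Cg\ln^2d}$.
\end{itemize}
\end{theorem}

Section~\ref{sec:color} contains the proof of Theorem~\ref{thm:color}.  We color
most vertices by a random process with weights.  Such weights go back to
Johansson~\cite{Jo}, and Martinsson~\cite{Ma} ran a process of this kind along a
degeneracy order.  The bound for a single vertex in our Lemma~\ref{lem:partial}
gives the case of girth $5$ in the fractional theorem of~\cite{ADN}.  Ordinary
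coloring needs more, namely that vertices fail as if independently, even though
the process has dependencies of unbounded range.  We obtain this by multiplying
supermartingales.  The vertices that fail are then colored greedily, and we
analyze this with the binomial trees familiar from first-fit coloring
(see~\cite{GL}).

Section~\ref{sec:build} contains the proof of Theorem~\ref{thm:build}.  It uses
random graphs with rapidly growing layers, as in~\cite{PRS,JSS}, together with
the idea of Descartes.  Its first step yields the fractional lower bound
of~\cite{ADN}; we include a proof because we need to control the order.

In Section~\ref{sec:order} we deduce Theorems~\ref{thm:main}
and~\ref{thm:order}.  We also discuss fixed girth, where our bounds do not meet.

\section{Coloring sparse graphs}\label{sec:color}

Throughout this section, $G$ is a $d$-degenerate graph with $n$ vertices, listed
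in an order that shows it is $d$-degenerate.  Direct each edge toward its earlier
endpoint.  Let $N^+(v)$ be the set of earlier neighbors of $v$, so
$|N^+(v)|\le d$.  Let $D(v)$ be the set of vertices reached from $v$ by a directed
path of length $1$ or $2$.  A set $U$ of vertices is \emph{separated} if the sets
$D(v)$ for $v\in U$ are pairwise disjoint.  We use two lemmas.

\begin{lemma}\label{lem:partial}
Fix $\eps$ with $0<\eps\le1$, let $d$ be sufficiently large, and let
$k=\CL{(1+\eps)d/\ln d}$.  If $G$ has girth at least $5$, then there is a random
partial proper $k$-coloring of $G$ such that, for every separated set $U$, the
probability that all of $U$ is uncolored is at most $d^{-\eps|U|/20}$.
\end{lemma}

\begin{lemma}\label{lem:witness}
Let $1\le m\le d$ and $s,t\ge0$, and let $T=\sum_{i=0}^t\binom si$.  If $G$ has
girth at least $2t+7$, then there is a family $\mathcal U$ of at most
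$n\big(d\binom dm\big)^T$ separated sets, each of size $mT$, such that every
vertex set $W$ with $\chi(G[W])>m+s$ contains a member of $\mathcal U$.
\end{lemma}

These lemmas imply Theorem~\ref{thm:color}, in which we may assume $\eps\le1$.
Let $m=\CL{d/\ln^2d}$, so the hypothesis gives $\ln n\le mT$.  Apply
Lemma~\ref{lem:partial} with $\eps/2$, and let $W$ be the set of uncolored
vertices.  For large $d$ we have $d\le e^m$ and $(ed/m)d^{-\eps/40}\le e^{-3}$.
Hence the expected number of members of $\mathcal U$ contained in $W$ is at most
\[
n\Big[d\Big(\frac{ed}m\Big)^md^{-\eps m/40}\Big]^T\le ne^{-2mT}<1.
\]
In some outcome, therefore, $\chi(G[W])\le m+s$.  Using new colors on $W$ yields
\[
\chi(G)\le\CL{\frac{(1+\eps/2)d}{\ln d}}+m+s\le\frac{(1+\eps)d}{\ln d}+s.
\]

\begin{proof}[Proof of Lemma~\ref{lem:partial}]
Let $\eta=\eps/10$ and $\tau=d^{-\eta}$.  Each vertex $v$ has a \emph{weight}
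$w_v(c)$ for each color $c\in[k]$, initially $1/k$.  A color $c$ becomes
\emph{frozen} at $v$ when $w_v(c)\ge\tau$, and after that $w_v(c)$ never changes.

We process the vertices in order.  At the step for a vertex $u$, let $Z_u$ be the
total weight at $u$ of the colors not frozen there.  If $Z_u<1-\eta$, then $u$
\emph{fails}: it stays uncolored, no weight changes, and we put $q_u(c)=0$ for
all $c$.  Otherwise, put $q_u(c)=0$ if $c$ is frozen at $u$ and
$q_u(c)=w_u(c)/Z_u$ if not, and give $u$ a random color with distribution $q_u$.
Then, for each $v$ with $u\in N^+(v)$ and each color $c$ not frozen at $v$,
replace $w_v(c)$ by
\[
\begin{cases}
0&\text{if $u$ received $c$,}\\
w_v(c)/(1-q_u(c))&\text{otherwise.}
\end{cases}
\]

Once $u$ receives $c$, this color is frozen or has weight $0$ at each later
neighbor of $u$.  Hence the partial coloring is proper.  Since
$q_u(c)\le2\tau\le1/2$, all weights stay in $[0,2\tau]$.  Each $w_v(c)$ is a
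martingale that changes only at the steps for vertices of $N^+(v)$.  At such a
step $u$, its increment is a nonnegative multiple, determined by the past, of
$q_u(c)-\mathbf 1[u\text{ receives }c]$.  Since $u$ receives at most one color,
the increments for distinct colors have nonpositive conditional covariance.

Fix a vertex $v$.  Let $S_v(c)=\sum_{u\in N^+(v)}w_u(c)$, and let
$\sigma_v=|N^+(v)|/k$ be its initial value.  Define
\begin{align*}
A_v&=\Big(\sum_cw_v(c)-1\Big)^2+\sum_cw_v(c)\big(2\tau-w_v(c)\big),\\
B_v(c)&=\big(S_v(c)-\sigma_v\big)^2+\sum_{u\in N^+(v)}w_u(c)\big(2\tau-w_u(c)\big),\\
M_v&=A_v+\sum_cw_v(c)B_v(c).
\end{align*}
All three are nonnegative, and they change only at steps in $D(v)$.  We claim
that $M_v$ is a supermartingale.

First consider a step in $N^+(v)$.  Since $G$ has no triangle, no weight at a
vertex of $N^+(v)$ changes, and so no $B_v(c)$ changes.  Thus
$\sum_cw_v(c)B_v(c)$ has expected change $0$.  The expected change in $A_v$ is
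the sum, over ordered pairs of distinct colors, of the covariances of the
increments at $v$.  This is at most $0$.

Next consider a step in $D(v)-N^+(v)$.  The weights at $v$ do not change.  Since
$G$ has no $4$-cycle, weights change at no more than one vertex $u$ of $N^+(v)$.
If $X$ is the increment of $w_u(c)$, then the two terms of $B_v(c)$ have expected
changes $\mathbb E X^2$ and $-\mathbb E X^2$.  Thus $M_v$ has expected change
$0$, which proves the claim.

Since $\sigma_v\le d/k\le\ln d$, the initial value of $M_v$ is at most
$2\tau(1+\ln d)$.  We show that its final value is at least $\eta^2/4$ when $v$
fails.  From now on all weights have their final values.  Note that the weights
at a vertex are already final when it is processed.

Suppose that $c$ is frozen at $v$.  Then
$\prod_{u\in N^+(v)}(1-q_u(c))^{-1}\ge k\tau\ge d^{1-2\eta}$.  For each $u$,
\[
-\ln(1-q_u(c))\le\frac{q_u(c)}{1-q_u(c)}\le\frac{w_u(c)}{(1-\eta)(1-2\tau)}
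\le\frac{w_u(c)}{1-2\eta}.
\]
Hence $S_v(c)\ge(1-2\eta)^2\ln d\ge(1-4\eta)\ln d$.  On the other hand,
$\sigma_v\le(\ln d)/(1+\eps)\le(1-5\eta)\ln d$.  Therefore
$B_v(c)\ge(\eta\ln d)^2\ge1$.

If $v$ fails, then either its total weight is less than $1-\eta/2$, or its frozen
colors have total weight more than $\eta/2$.  In the first case
$A_v\ge\eta^2/4$, and in the second case $\sum_cw_v(c)B_v(c)\ge\eta/2$.  In both
cases $M_v\ge\eta^2/4$.

Finally, let $U$ be separated.  At each step at most one factor of
$\prod_{v\in U}M_v$ changes, so this product is a nonnegative supermartingale.
By Markov's inequality, the probability that all of $U$ fails is at most
\[
\Big(\frac{8\tau(1+\ln d)}{\eta^2}\Big)^{|U|}\le d^{-\eta|U|/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $\mathcal I$ be the family of subsets of $[s]$ with size at most $t$, so
$|\mathcal I|=T$.  The \emph{parent} of a nonempty $I\in\mathcal I$ is obtained
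by deleting its least element.  Choose any vertex $x_\emptyset$.  For each
nonempty $I$ with parent $I'$, choose $x_I\in N^+(x_{I'})$.  For each $I$, choose
an $m$-subset $Y_I$ of $N^+(x_I)$.  There are at most $n\big(d\binom dm\big)^T$
ways to make these choices.  Let $\mathcal U$ consist of those resulting sets
$\bigcup_IY_I$ that are separated and have size $mT$.

Suppose that $\chi(G[W])>m+s$.  Color $G[W]$ greedily in the given order, with
each vertex taking the least available positive integer.  A vertex with color
$j$ then has earlier neighbors in $W$ with all the colors $1,\dots,j-1$.  Let
$x_\emptyset$ have color $m+s+1$.  Choose the other vertices $x_I$ in $W$ so that
$x_I$ has color $m+\min I$, and choose $Y_I\subseteq W$ to have the colors
$1,\dots,m$.

Two different directed paths of length at most $t+3$ from $x_\emptyset$ cannot
have the same end, since their union would contain a cycle of length at most
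$2t+6$.  The paths from $x_\emptyset$ to the various $x_I$ have different color
sequences and use only colors exceeding $m$.  Extending them by one edge shows
that the sets $Y_I$ are disjoint.

Now let $y$ and $y'$ be distinct vertices of $\bigcup_IY_I$, and suppose that
$z\in D(y)\cap D(y')$.  We obtain two directed paths of length at most $t+3$ from
$x_\emptyset$ to $z$.  The first vertex with color at most $m$ is $y$ on one path
and $y'$ on the other, so the paths are different, a contradiction.  Thus
$\bigcup_IY_I$ is a member of $\mathcal U$ contained in $W$.
\end{proof}

\section{Layered graphs}\label{sec:build}

All three parts of Theorem~\ref{thm:build} use the same random construction.
We write $|F|$ for the order of a graph $F$, and we assume that $d$ is large.

\begin{definition}\label{def:plan}
A \emph{plan} consists of graphs $F_1,\dots,F_T$ and, for each $i$, a list of at
most $d$ nonempty subsets of $[i-1]$, called the \emph{slots} of layer $i$.  A
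list may be empty and may have repeated entries.

A \emph{realization} of the plan is a multigraph with vertex set
$V_1\cup\dots\cup V_T$, in which the \emph{layer} $V_i$ induces disjoint copies
of $F_i$.  In addition, for each slot $J$ of layer $i$, each vertex of $V_i$ has
one edge to a vertex of $\bigcup_{j\in J}V_j$, called its \emph{choice} for that
slot.  Two parallel edges count as a cycle of length $2$.  For a vertex set $A$,
let
\[
\mu_J(A)=\frac1{|J|}\sum_{j\in J}\frac{|A\cap V_j|}{|V_j|}.
\]
\end{definition}

\begin{lemma}\label{lem:layers}
Let $0<\delta<1/2$, and consider a plan in which each $F_i$ has at most $b$
vertices and girth at least $g$.  There are a realization $G$ and a set
$B\subseteq V(G)$ with the following properties.
\begin{itemize}
\item[(i)] $G-B$ has girth at least $g$.  For each $i$, the size of $B$ is at
most $\delta$ times the number of copies of $F_i$.
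\item[(ii)] Let layer $i$ have slots $J_1,\dots,J_u$, and let $A_1,\dots,A_u$ be
any vertex sets.  The fraction of copies of $F_i$ in which, for every $a$, every
vertex has its $a$th choice in $A_a$ is within $\delta$ of
$\big(\prod_a\mu_{J_a}(A_a)\big)^{|F_i|}$.
\item[(iii)] $\ln|V(G)|=O(gT\ln(2bd/\delta))$, with an absolute implied constant.
\end{itemize}
\end{lemma}

\begin{proof}
Let $R=\CL{2bd/\delta^2}$, $\rho=2bR^T$, and $N=\CL{2(2\rho d)^g/\delta}$.  Use
$N_i=NR^i$ copies of $F_i$.  The number $n$ of vertices is at most $\rho N$,
which gives (iii).  Make all choices independently, using the distribution
$\mu_J$ for a slot $J$.

The layers before $V_i$ have at most $2bN_i/R$ vertices in total.  Hence at most
$2^{2bdN_i/R}\le e^{\delta^2N_i}$ lists $A_1,\dots,A_u$ need to be considered in
(ii).  For each list, the copies of $F_i$ satisfy the condition independently,
each with the stated probability.  By Hoeffding's inequality, (ii) fails for
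layer $i$ with probability at most
$2e^{\delta^2N_i}e^{-2\delta^2N_i}\le2e^{-4i}$.  These bounds sum to less than
$1/4$.

A cycle of length $l<g$ must use an edge coming from a slot.  List its vertices
so that such an edge is traversed last.  There are $n$ ways to start.  Each of
the first $l-1$ steps uses one of at most $b$ edges within a copy, or one of at
most $nd$ possible slot edges.  The last step uses one of at most $d$ possible
slot edges.  Each possible slot edge is present with probability at most $1/N$,
and different edges of a cycle come from different choices.  The expected number
of cycles of length $l$ is therefore at most
\[
n\Big(b+\frac{nd}N\Big)^{l-1}\frac dN\le(2\rho d)^l.
\]
Summing over $l<g$ gives at most $(2\rho d)^g\le\delta N/2$.  With probability at
least $1/2$, there are at most $\delta N$ short cycles.  Take an outcome where
this and (ii) both hold, and let $B$ contain one vertex from each short cycle.
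\end{proof}

Given $G$ and $B$ from Lemma~\ref{lem:layers}, call a list $J_1,\dots,J_u$ of
nonempty sets of layer indices \emph{$E$-forcing} if every proper coloring of
$G-B$ with at most $d+1$ colors has distinct color classes $C_1,\dots,C_u$ such
that
\[
\prod_{a=1}^u\mu_{J_a}(C_a)\ge e^{-E}.
\]
The empty list is $0$-forcing.  If there is an $E$-forcing list of length
$u\le d+2$, then $\chi(G-B)\ge u$.

\subsection{Forcing colors}

The first lemma provides about $d/\ln d$ colors at little cost.  Let
$u_0=\CL{(d-3)/(1+\ln d)}$.

\begin{lemma}\label{lem:base}
Suppose that $F_1=\dots=F_d=K_1$ and that, for $2\le i\le d$, layer $i$ has $d$
slots, all equal to $[i-1]$.  If $\delta\le1/d$, then the list of $u_0$ copies
of $[d]$ is $(2u_0\ln d)$-forcing.
\end{lemma}

\begin{proof}
Let $I$ be an independent set in $G-B$.  Let $x_i=|I\cap V_i|/|V_i|$, let
$y_i=x_1+\dots+x_i$, and let $\alpha=(\ln d)/d$.  We show by induction that
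$y_i\le i\alpha+1$ for $i\le d$.  This is clear if $i=1$ or
$y_{i-1}<(i-1)\alpha$.  Otherwise, $\mu_{[i-1]}(I)\ge\alpha$.  The choices of a
vertex of $I\cap V_i$ all lie outside $I$, so (ii) yields
$x_i\le(1-\alpha)^d+\delta\le2/d\le\alpha$.  This completes the induction.

Thus each color class $C$ has $\mu_{[d]}(C)\le(1+\ln d)/d$.  When at most $d+1$
colors are used, the set $B$ and the classes with measure less than $d^{-2}$
have total measure at most $3/d$.  Hence at least $u_0$ classes have measure at
least $d^{-2}$.
\end{proof}

The second lemma extends a forcing list.  Adding one color roughly doubles $E$,
which matches the growth of the trees in Lemma~\ref{lem:witness}.

\begin{lemma}\label{lem:step}
Suppose that the slots of layer $i$ form an $E$-forcing list.  Let $F=F_i$, and
let $1\le h\le\chi(F)$.  If $\delta\le e^{-|F|E}/4$, then appending $h$ copies
of $\{i\}$ to this list yields an $E'$-forcing list, where
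\[
E'=E+h\big(|F|E+\ln(2(d+1)|F|)\big).
\]
\end{lemma}

\begin{proof}
Consider a proper coloring of $G-B$ with at most $d+1$ colors, and let
$C_1,\dots,C_u$ be the classes provided by the list.  Call a copy of $F$ in layer
$i$ \emph{good} if it avoids $B$ and, for every $a$, each of its vertices has its
$a$th choice in $C_a$.  By (i) and (ii), the fraction of good copies is at least
$e^{-|F|E}-2\delta\ge\gamma$, where $\gamma=e^{-|F|E}/2$.

Call a color \emph{rare} if it appears in less than a $\gamma/(d+1)$ fraction of
the copies in layer $i$.  The fraction of copies containing a rare color is less
than $\gamma$, so some good copy contains none.  This copy meets at least $h$
color classes.  It meets none of $C_1,\dots,C_u$, since each of its vertices has
a neighbor in each of them.  Each class $C$ that it meets satisfies
$\mu_{\{i\}}(C)\ge\gamma/((d+1)|F|)$, which gives the stated value of $E'$.
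\end{proof}

The values of $E$ in these lemmas depend only on the plan.  We may therefore fix
the plan first and then choose $\delta$ small enough for all its layers.

\begin{proof}[Proof of Theorem~\ref{thm:build}(a,b)]
Begin with the $d$ layers of Lemma~\ref{lem:base}.  Then add layers with
$F_i=K_1$, each taking the current forcing list as its slots and extending that
list by one entry.  This is allowed as long as the current list has length at
most $d$.  After $j$ such layers the list has length $u_0+j$ and is
$E_j$-forcing, where $E_0=2u_0\ln d$ and $E_{j+1}=2E_j+\ln(2d+2)$.  Hence
\[
E_j\le2^j\big(E_0+\ln(2d+2)\big)\le3d\,2^j.
\]

For (a), add $\min\{s,d+1-u_0\}$ such layers, take $\delta=\exp(-3d\,2^s)/4$,
and let $H=G-B$.  Listing the vertices by layers shows that $H$ is
$d$-degenerate.  The final list has length $\min\{u_0+s,d+1\}$, which bounds
$\chi(H)$ from below.  Since $T\le2d+1$ and $b=1$, property (iii) gives
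$\ln|V(H)|=O(gd^22^s)$.

For (b), stop when the list has length $d-1$.  Add one more layer with this list
as its slots, in which $F_i$ is an odd cycle of length $b\in\{g,g+1\}$.  Take
$\delta=\exp(-3d\,2^db)/4$ and $H=G-B$.  Lemma~\ref{lem:step} with $h=3$ gives
$\chi(H)\ge d+2$, and (iii) gives $\ln|V(H)|=O(g^2d^22^d)$.  Direct each slot
edge toward the chosen vertex, and direct the cycles in the last layer
cyclically.  Every outdegree is now at most $d$, so every subgraph has average
degree at most $2d$.
\end{proof}

\subsection{Fewer layers for small girth}

When the girth is small, it is cheaper to add many colors in one layer.  We use
a standard form of the theorem of Erd\H{o}s~\cite{Er}.

\begin{lemma}\label{lem:erdos}
There is a constant $r_0$ such that, for $r\ge r_0$ and $g\ge3$, some graph with
at most $r^g$ vertices has girth at least $g$, maximum degree at most $r$, and
chromatic number at least $r/(20\ln r)$.
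\end{lemma}

\begin{proof}
Take a random graph with $N=r^g$ vertices and edge probability $r/(4N)$.  The
expected number of cycles shorter than $g$ is at most $(r/4)^g\le N/64$.  The
expected number of vertices with degree more than $r$ is at most $N/4$.  Hence,
with probability at least $0.4$, deleting at most $N/2$ vertices removes all of
these.  Let $a=\CL{9N(\ln r)/r}+1$.  The expected number of independent sets of
size $a$ is at most $\big((eN/a)r^{-9/8}\big)^a\le r^{-a/8}$.  Thus in some
outcome the remaining graph has chromatic number at least
$N/(2a)\ge r/(20\ln r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:build}(c)]
Start with no layers and the empty forcing list.  Each new layer takes the
current list as its slots.  Let $u$ be the length of this list, and let $r=d-u$.
If $r\ge r_0$, then use the graph of Lemma~\ref{lem:erdos} and apply
Lemma~\ref{lem:step} with $h=\CL{r/(20\ln r)}$.  If $0\le r<r_0$, then use $K_1$
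and $h=1$.  Stop when $u=d+1$.  In the order by layers, each vertex has at most
$u+r=d$ earlier neighbors.

While $r\ge r_0$, each layer multiplies $r$ by at most $1-1/(20\ln d)$.  Hence
$T=O(\ln^2d)$.  Each layer has $|F_i|\le d^g$ and $h\le d$, so it multiplies
$E+1$ by at most $d^{g+2}$.  The final value of $E$ is thus $d^{\,O(g\ln^2d)}$.
Take $\delta=\exp(-d^gE)/4$ and $H=G-B$.  Then $\chi(H)=d+1$, and (iii) gives the
bound on the order.
\end{proof}

\section{The order of the graphs in Theorem~\ref{thm:old}}\label{sec:order}

We now compare Theorems~\ref{thm:color} and~\ref{thm:build}.  When
$t=\FL{s/2}$, we have $\sum_{i\le t}\binom si\ge2^{s-1}$ and $2t+7\le s+7$.
Thus Theorem~\ref{thm:color} has the following special case.

\begin{corollary}\label{cor:half}
Fix $\eps>0$, and let $d$ be sufficiently large.  If $G$ is $d$-degenerate, has
girth at least $s+7$, and satisfies $\ln|V(G)|\le2^{s-1}$, then
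$\chi(G)\le(1+\eps)d/\ln d+s$.
\end{corollary}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\log_2\ln n$.  The upper bound follows from greedy coloring and from
Corollary~\ref{cor:half} with $s=\CL\ell+1$.

For the lower bound, apply Theorem~\ref{thm:build}(a) with $g=\CL\ell+9$ and
$s=\FL{\ell-\log_2(Cgd^2)}$.  Since $\ell\ge3\log_2d$, we have $s\ge0$ for large
$d$.  The resulting graph has at most $n$ vertices.  Since
$s=\ell-O(\ln\ell+\ln d)=\ell-o(\ell+d/\ln d)$, its chromatic number is at least
$(1-o(1))\min\{d,\ d/\ln d+\ell\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
For (a), note that $d/\ln d\le(1-\eps)k$.  Fix $\eps'$ with $0<\eps'<\eps$, and
let $s=\FL{k-(1+\eps')d/\ln d}$.  For large $k$ we have $s\ge0$ and
$s+7\le k\le g$.  Corollary~\ref{cor:half} now gives $\ln N(k,g,d)>2^{s-1}$.
In the other direction, Theorem~\ref{thm:build}(a) with $s=k+1-u_0$ provides a
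$d$-degenerate graph that is not $k$-colorable.  Hence
\[
\log_2\ln N(k,g,d)\le k+1-u_0+\log_2(Cgd^2)=k-(1+o(1))\frac d{\ln d}.
\]

For (b), a graph with maximum average degree at most $2(k-1)$ is
$2(k-1)$-degenerate, so (a) gives the lower bound.  The upper bound is
Theorem~\ref{thm:build}(b) with $d=k-1$.
\end{proof}

The range of $d$ in Theorem~\ref{thm:order}(a) cannot be extended past $k\ln k$.
If $d\ge(1+\eps)k\ln k$, then Theorem~\ref{thm:build}(a) with $s=0$ gives
$\ln N(k,g,d)=O(gk^2\ln^2k)$.  For $g=k$, the logarithm of the order thus drops
from exponential to polynomial in $k$ as the degeneracy passes $k\ln k$.

Some growth of the girth is needed in these results.  By
Theorem~\ref{thm:build}(c), when $g=o(d/\ln^3d)$ there are $d$-degenerate graphs
with girth at least $g$, chromatic number $d+1$, and $\ln\ln|V(H)|=o(d)$.  For
fixed girth we have the following bounds.

\begin{corollary}\label{cor:fixed}
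For fixed $g\ge7$ and $d\to\infty$,
\[
d^{\,\FL{(g-5)/2}-o(1)}\le\ln N(d,g,d)\le d^{\,O(g\ln^2d)}.
\]
\end{corollary}

\begin{proof}
For the lower bound, apply Theorem~\ref{thm:color} with $s=\FL{d/2}$ and
$t=\FL{(g-7)/2}$.  The upper bound is Theorem~\ref{thm:build}(c).
\end{proof}

In particular, the bound $e^{O(d^2\ln d)}$ of~\cite{BFSSZ} for triangle-free
graphs is false for girth $11$.  We have not determined whether $\ln N(d,g,d)$ is
polynomial in $d$ for each fixed $g$.  Nor do we know whether the order can be
replaced by the maximum degree in the upper bound of Theorem~\ref{thm:main}.

\end{document}
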